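\documentclass[a4paper,12pt]{article}

\title{Equivalence classes of Niho bent functions\\ and the Maiorana--McFarland class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\maketitle

\begin{abstract}
For every hyperoval of $PG(2,2^m)$, known or not, we determine which of its classes of Niho bent functions lie in the completed Maiorana--McFarland class. They are exactly the classes of translation ovals, and there are $\varphi(m)$ of them in all. For $m\ge5$ every other class has linearity index at most the largest proper divisor of $m$.
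\end{abstract}

\section{Introduction}

The study of bent functions goes back to Rothaus \cite{Rothaus} and Dillon \cite{Dillon}. Their best understood source is the Maiorana--McFarland construction, and a standard question about any other family is which of its members are equivalent to Maiorana--McFarland functions, that is, lie in the completed class $\cM^\#$. See \cite{Survey} for a recent survey.

Niho bent functions \cite{Dobbertin,Leander} are the bent functions in $2m$ variables that are linear on each element of a Desarguesian spread. Carlet and Mesnager \cite{CM} related them to o-polynomials, and Abdukhalikov \cite{Ab2017} showed that they correspond to ovals of $PG(2,2^m)$ with a given nucleus. Each point of a hyperoval can serve as the nucleus, so one hyperoval gives several functions.

For the known hyperovals the resulting equivalence classes were described by Abdukhalikov \cite{Ab2021} and by Davidova et al.\ \cite{Davidova}. The hyperconic gives two classes, an irregular translation hyperoval three, and the Segre and Glynn hyperovals in general four. The other infinite families give exponentially many. These counts rest on the criterion that two Niho bent functions are equivalent if and only if their ovals are projectively equivalent, which \cite{Ab2021} quotes from \cite{Ab2017} and the talk \cite{Penttila}.

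Much less was known about the position of these classes relative to $\cM^\#$. The functions of Leander and Kholosha \cite{Leander} belong to $\cM^\#$, and two families of binomials do not \cite{BCHKM}. The latter result settled the question whether Dillon's class $H$ is contained in $\cM^\#$. We are not aware of a result of this kind that covers all the classes of the known hyperovals.

In this paper we refine the description in \cite{Ab2021} by locating every class, with no restriction to known hyperovals. We prove that a Niho bent function lies in $\cM^\#$ if and only if its oval is a translation oval (Theorem \ref{thm:main}). This holds for all $m\ge 2$. It remains true if equivalence of functions is replaced by the coarser equivalence of their Hadamard matrices. Hence exactly $\varphi(m)$ classes of Niho bent functions lie in $\cM^\#$, where $\varphi$ is Euler's function. Every class that comes from a non-translation hyperoval lies outside $\cM^\#$, and so does the third class of each irregular translation hyperoval.

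These other classes are in fact far from $\cM^\#$. Functions in $\cM^\#$ have linearity index $m$. For $m\ge5$, every other Niho bent function has index at most the largest proper divisor of $m$ (Theorem \ref{thm:index}). For prime $m\ge 5$ the index is therefore either $m$ or $1$, the two extreme values.

Our proofs use only the easy ``if'' half of the criterion above. They establish the other half when one of the two ovals is a translation oval, but we do not prove it in general. We also leave open whether the index is always $1$ or $m$ when $m$ is composite.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:deriv} we bound from below the degree of the second derivatives of a Niho bent function, which is the main step. Section \ref{sec:classes} applies this bound to the equivalence classes.

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $m\ge2$, $q=2^m$, $F=\F_q$, $V=F^2$, and $\tr$ is the trace from $F$ to $\F_2$. For $t\in F$, $j\in\Z_m$ and $A\subseteq\Z_m$ we write
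$$t_j=t^{2^j},\qquad t_A=\prod_{j\in A}t_j .$$
Every function $F\to F$ is a unique linear combination of the monomials $t_A$. Likewise every function $V\to F$ is a unique linear combination of the monomials $x_Ay_B$. Its (algebraic) degree is the largest $|A|+|B|$ that occurs.

\subsection{Bent functions}

A function $f:V\to\F_2$ is \emph{bent} if $\sum_v(-1)^{f(v)+\ell(v)}=\pm q$ for all $\F_2$-linear $\ell:V\to\F_2$. A bent function has degree at most $m$ \cite{Rothaus}. Two functions $f,f'$ are \emph{equivalent} if $f'+f\circ L$ is affine for some $\F_2$-affine permutation $L$ of $V$.

The class $\cM$ consists of the functions $\tr(x\pi(y))+g(y)$, where $\pi$ is a permutation of $F$ and $g$ is any Boolean function. Its closure under equivalence is $\cM^\#$.

Put $D_af(v)=f(v+a)+f(v)$. An $\F_2$-subspace $U$ of $V$ is an \emph{$\cM$-subspace} of $f$ if $D_aD_bf=0$ for all $a,b\in U$. The \emph{linearity index} $\ind(f)$ is the largest dimension of an $\cM$-subspace. It is invariant under equivalence. For bent $f$ one has $1\le\ind(f)\le m$, with $\ind(f)=m$ exactly when $f\in\cM^\#$ (see \cite{Dillon,Survey}).

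We call two bent functions \emph{Hadamard equivalent} if their matrices
$$\big((-1)^{f(u+v)}\big)_{u,v\in V}$$
differ by permutations and sign changes of rows and columns. Equivalent functions are Hadamard equivalent. So are functions whose supports, as difference sets, give isomorphic symmetric designs.

\subsection{Niho bent functions and ovals}

The one-dimensional $F$-subspaces of $V$ form the Desarguesian spread. A Boolean function that is linear on each of them is $f=\tr G$ for a unique $G:V\to F$ with $G(\lambda v)=\lambda G(v)$ for all $\lambda\in F$. If $f$ is bent, it is a \emph{Niho bent function}.

Choose a basis $(a,b)$ of $V$ over $F$ and write $v=xa+yb$. Up to an $F$-linear summand,
\begin{equation}\label{eq:G}
G(x,y)=\sum_{n=1}^{q-1}c_nx^ny^{q-n}.
\end{equation}
Put $h(t)=\sum_{n=1}^{q-1}c_nt^n$. By \cite{CM}, $f$ is bent if and only if $h$ is a permutation of $F$ and $h(t)+\lambda t$ is two-to-one for every $\lambda\ne0$. We then call $h$ the \emph{o-polynomial} of $f$ in the basis $(a,b)$. We do not require $h(1)=1$.

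In geometric terms \cite{Ab2017}, $f$ is bent if and only if
$$\cO_f=\{(v:G(v)) \mid v\in V,\ v\neq0\}$$
is an oval of $PG(2,q)$. Its nucleus is $(0:0:1)$, and it is projectively equivalent to $\{(t:1:h(t))\mid t\in F\}\cup\{(1:0:0)\}$.

Projectively equivalent ovals give equivalent functions. Indeed, a collineation from $\cO_f$ to $\cO_{f'}$ fixes the nucleus, so it can be written as $(v:s)\mapsto(Av^\sigma:s^\sigma+\ell(v^\sigma))$, with $\sigma$ a field automorphism and $A,\ell$ linear over $F$. Then $f'(Av^\sigma)=f(v)+\tr\ell(v^\sigma)$. Thus a hyperoval $\cH$ and a point $P\in\cH$ determine a class of Niho bent functions, that of the oval $\cH\setminus\{P\}$. It depends only on the orbit of $P$ under the stabilizer of $\cH$.

We need the following part of Glynn's criterion \cite{Glynn}.

\begin{lemma}\label{lem:glynn}
Let $h$ be an o-polynomial and $\emptyset\ne J\subsetneq E\subsetneq\Z_m$. Then $t_E$ does not occur in $\prod_{j\in J}h(t)^{2^j}$.
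\end{lemma}

\begin{proof}
Let $k$ and $n$ be the integers whose sets of binary digits are $J$ and $\Z_m\setminus E$. Then $0<n<n+k<q-1$, so $\sum_t(h(t)+\lambda t)^{n+k}=0$ for every $\lambda\in F$. This is a polynomial in $\lambda$ of degree less than $q$, so all its coefficients vanish. As $\binom{n+k}{n}$ is odd, the coefficient of $\lambda^n$ is $\sum_tt^nh(t)^k$. This sum is the coefficient of $t_E$ in $h^k$.
\end{proof}

\subsection{Translation ovals}

For $1\le r\le m-1$ with $\gcd(r,m)=1$ put
$$f_r(x,y)=\tr(xy^{2^r-1}),\qquad \cO_r=\{(t:1:t^{2^{m-r}})\mid t\in F\}\cup\{(1:0:0)\}.$$
The function $f_r$ is a Niho bent function with oval $\cO_r$. It belongs to $\cM$ and has degree $r+1$. Up to equivalence, $f_1$ is the quadratic bent function and the other $f_r$ are the functions of \cite{Leander}; see \cite{BCHKM}.

A \emph{translation oval} is an oval projectively equivalent to some $\cO_r$. Together with its nucleus it forms a \emph{translation hyperoval}. By a theorem of Payne \cite{Payne}, every additive o-polynomial is of the form $ct^{2^k}$ with $\gcd(k,m)=1$, and so defines a translation oval.

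\section{Derivatives of Niho bent functions}\label{sec:deriv}

Let $w=w_1\cdots w_{r-1}$ be a word in the letters $x,y$, where $1\le r\le m$, and let $i\in\Z_m$. The monomial
$$[i;w]=x_iy_i\,(w_1)_{i+1}\cdots(w_{r-1})_{i+r-1}$$
will be called a \emph{block} of \emph{length} $r$ \emph{starting} at $i$. It has two letters in position $i$ and one letter in each of the next $r-1$ positions. The other $m-r$ positions form its \emph{gap}, a cyclic interval ending at $i-1$. The block has degree $r+1$, and distinct pairs $(i,w)$ give distinct blocks.

The next lemma is a convenient form of the known description of the degree of a Niho bent function (compare \cite{BKCH}).

\begin{lemma}\label{lem:blocks}
In any basis, and up to a linear function, a Niho bent function has the form
$$f=\sum_{i\in\Z_m}\sum_w\tau(w)^{2^i}[i;w],\qquad \tau(w)\in F .$$
If $r$ is the largest length of a block that occurs, then $\deg f=r+1$ and $r\le m-1$.
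\end{lemma}

\begin{proof}
Let $2^s$ be the largest power of $2$ dividing $n$. The binary digits of $n$ and $q-n$ are both $0$ below position $s$, both $1$ in position $s$, and complementary in positions $s+1,\dots,m-1$. So $x^ny^{q-n}$ is a block $[s;w]$ of length $m-s$, and $n\mapsto w$ is injective. Now take the trace of (\ref{eq:G}) and use $\deg f\le m$.
\end{proof}

\begin{lemma}\label{lem:first}
If $f$ is a Niho bent function and $a\ne0$, then $\deg D_af=\deg f-1$.
\end{lemma}

\begin{proof}
Take $a$ as the first basis vector, and let $[0;w]$ be a longest block of $f$. Delete $x_0$ from it. The resulting monomial divides no other block of $f$, because the gap is nonempty. So it has coefficient $\tau(w)\ne0$ in $D_af$.
\end{proof}

\begin{lemma}\label{lem:T}
Let $f$ be a Niho bent function of degree $r+1\ge3$. There is a nonzero binary form $T$, the square of a form of degree $2^{r-1}-1$, such that in every basis $(a,b)$ the word $x\cdots x$ with $r-1$ letters satisfies
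$$\tau(x\cdots x)=\det(a,b)\,T(a).$$
\end{lemma}

\begin{proof}
In the standard basis all exponents $n$ in (\ref{eq:G}) are divisible by $2^{m-r}$. Hence $f=\tr P$ for a binary form $P=\sum_n p_nx^ny^{2^r-n}$ of degree $2^r$. Its terms with $n$ odd are the blocks of length $r$ starting at $0$. Its partial derivatives are $yT$ and $xT$, where
$$T=\sum_{n\text{ odd}}p_nx^{n-1}y^{2^r-1-n}.$$
This form is a nonzero square. In the basis $(a,b)$, the element $\tau(x\cdots x)$ is the coefficient of $x^{2^r-1}y$ in $P(xa+yb)$, which is $b\cdot\nabla P(a)=\det(a,b)T(a)$.
\end{proof}

\begin{corollary}\label{cor:cubic}
If a Niho bent function has degree at most $3$, then some element of the spread is an $\cM$-subspace.
\end{corollary}

\begin{proof}
In degree $2$ the only blocks are the $x_iy_i$. In degree $3$ the form $T$ is the square of a linear form, so we can choose the basis with $T(a)=0$. Then the only blocks are the $x_iy_i$ and the $x_iy_iy_{i+1}$. In both cases $f$ is affine in $x$.
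\end{proof}

We come to the main step. Let $a,b$ be linearly independent over $F$, and use them as the basis. Then
$$D_aD_b(x_Ay_B)=\sum_{A'\subsetneq A,\ B'\subsetneq B}x_{A'}y_{B'} .$$
Say that a block \emph{extends} a monomial $\mu$ if it is obtained from $\mu$ by inserting at least one letter $x$ and at least one letter $y$. Then
\begin{equation}\label{eq:rule}
\text{the coefficient of $\mu$ in $D_aD_bf$ is }\sum_{[i;w]\text{ extends }\mu}\tau(w)^{2^i}.
\end{equation}

We record one instance. Let $\deg f=m\ge4$, and let $\mu$ have a single letter $z_j\in\{x,y\}$ in each position $j=0,\dots,m-3$ and no other letters. A block of $f$ extending $\mu$ has length $m-1$, so its gap is $\{m-1\}$ or $\{m-2\}$. In the first case it starts at $0$. The letter inserted in position $0$ differs from $z_0$, so the letter inserted in position $m-2$ must be $z_0$. In the second case it starts at $m-1$. So the coefficient of $\mu$ is
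\begin{equation}\label{eq:two}
\tau(z_1\cdots z_{m-3}z_0)+\tau(z_0z_1\cdots z_{m-3})^{2^{m-1}}.
\end{equation}

\begin{theorem}\label{thm:second}
Let $m\ge5$, and let $f$ be a Niho bent function of degree at least $4$. If $a,b\in V$ are linearly independent over $F$, then
$$\deg D_aD_bf\ge\deg f-3 .$$
In particular, $D_aD_bf$ is not constant.
\end{theorem}

\begin{proof}
Let $\deg f=r+1$, so $3\le r\le m-1$.

Suppose first that $r\le m-2$. Choose a word $w$ with $r-1$ letters and $\tau(w)\neq0$. Let $\mu$ have the letter $w_1$ in position $0$, no letter in position $1$, and the letter $w_j$ in position $j$ for $2\le j\le r-1$. It has degree $r-1$, so a block of $f$ extending it has length $r$. The gap of such a block has $m-r\ge2$ positions, and positions $0$ and $2$ are occupied. So the gap is $\{r,\dots,m-1\}$ and the block starts at $0$. The letter inserted in position $0$ differs from $w_1$, so the letter inserted in position $1$ is $w_1$. By (\ref{eq:rule}), $\mu$ has coefficient $\tau(w)\neq0$.

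Now let $r=m-1$. Call a block \emph{long} if it has length $m-1$ and \emph{short} if it has length $m-2$. Assume that no monomial of degree $m-2$ or $m-3$ occurs in $D_aD_bf$. We show in four steps that no long block occurs in $f$, which is a contradiction.

\smallskip
\emph{Step 1.} Delete two adjacent letters of $w$ from a long block $[0;w]$. The resulting monomial has degree $m-2$ and still contains $x_0y_0$. It is extended only by inserting $xy$ or $yx$ in the two emptied positions. Hence, on words with $m-2$ letters, $\tau$ is invariant under adjacent transpositions. We write $\tau_k$ for its value on the words with $k$ letters $x$, where $0\le k\le m-2$.

\smallskip
\emph{Step 2.} By (\ref{eq:two}) we have $\tau_k=\tau_k^{2^{m-1}}$, so $\tau_k\in\F_2$ for all $k$.

\smallskip
Before going on, consider a monomial $\mu$ with three empty positions and a single letter $z_j$ in every other position $j$. Let $k$ be its number of letters $x$, and put $\iota(x)=1$, $\iota(y)=0$. Only long and short blocks of $f$ can extend $\mu$. For an empty position $p$, the long blocks with gap $\{p\}$ contribute to (\ref{eq:rule}) as follows.
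\begin{itemize}
\item[(i)] If $p+1$ is occupied, they contribute $\tau_{k+\iota(z_{p+1})}$. Indeed, the letter inserted at $p+1$ differs from $z_{p+1}$, so at least one of the two other inserted letters is $z_{p+1}$. The two choices in which exactly one of them is $z_{p+1}$ cancel by Step 1.
\item[(ii)] If $p+1$ is empty, they contribute $\tau_k+\tau_{k+1}$. Indeed, both letters are inserted at $p+1$, and the letter in the third empty position is arbitrary.
\end{itemize}

\emph{Step 3.} Let the empty positions be $l$, $m-2$, $m-1$, where $1\le l\le m-4$. A short block extending $\mu$ has gap $\{m-2,m-1\}$, so it is $[0;w]$ with
$$w=z_1\cdots z_{l-1}\,z_0\,z_{l+1}\cdots z_{m-3}.$$
By (i) and (ii),
$$\tau(w)=\tau_{k+\iota(z_0)}+\tau_{k+\iota(z_{l+1})}+\tau_k+\tau_{k+1}.$$
The right side lies in $\F_2$, and it is zero if $z_0\ne z_{l+1}$, that is, if $w_l\ne w_{l+1}$. For each $l$, every word with $m-3$ letters arises in this way. So on such words $\tau$ takes values in $\F_2$, and it vanishes except possibly on the two constant words.

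\smallskip
\emph{Step 4.} Let the empty positions be $m-3$, $m-2$, $m-1$. Two short blocks extend $\mu$, and they contribute
$$\tau(z_1\cdots z_{m-4}z_0)+\tau(z_0z_1\cdots z_{m-4})^{2^{m-1}}.$$
This is zero by Step 3. The contributions (ii) for $p=m-3$ and $p=m-2$ cancel each other. What remains is $\tau_{k+\iota(z_0)}=0$. Taking $z_0=y$ gives $\tau_0=\dots=\tau_{m-4}=0$, and taking $z_0=x$ gives $\tau_2=\dots=\tau_{m-2}=0$. Since $m\ge5$, all the $\tau_k$ vanish.
\end{proof}

\begin{remark}
The bound is attained. For $f=\tr(x^2y^{q-2})$, which has degree $m$, and the standard basis, $D_aD_bf$ is the sum of $(m-|B|)\,y_B$ over all $B$ with $|B|\le m-2$. It has degree $m-3$.
\end{remark}

\section{Equivalence classes of Niho bent functions}\label{sec:classes}

\subsection{Niho bent functions in the completed Maiorana--McFarland class}

\begin{theorem}\label{thm:main}
Let $m\ge2$ and let $f$ be a Niho bent function. The following conditions are equivalent:
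\begin{enumerate}
\item $f\in\cM^\#$;
\item $f$ is Hadamard equivalent to a function in $\cM$;
\item some element of the spread is an $\cM$-subspace of $f$;
\item $\cO_f$ is a translation oval;
\item $f$ is equivalent to $f_r$ for some $r$ with $1\le r\le m-1$ and $\gcd(r,m)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 3, and choose the first basis vector in that element of the spread. Then $f$ is affine in $x$, so every block contains only one letter $x$. This means that $h$ is additive, and Payne's theorem gives 4. The implications $4\Rightarrow5\Rightarrow1\Rightarrow2$ follow from Section \ref{sec:prelim}.

It remains to show that 2 implies 3. By Corollary \ref{cor:cubic} we may assume $\deg f\ge4$, so $m\ge4$.

Four distinct rows of a Hadamard matrix form a \emph{closed quadruple} \cite{Orrick} if their entrywise product is constant. This property is preserved by permutations and sign changes of rows and columns. In the matrix of a function in $\cM$, consider the $q$ rows indexed by $F\times\{0\}$. Any three of them lie in a closed quadruple within this set. So the matrix of $f$ also has a set $Q\subset V$ of $q$ rows with this property.

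Let $u_1,\dots,u_4$ be a closed quadruple for $f$. The function $\sum_if(v+u_i)=\sum_iD_{u_i}f(v)$ is constant. It differs from $D_{u_1+\dots+u_4}f$ by a function of degree at most $\deg f-2$, so Lemma \ref{lem:first} gives $u_1+\dots+u_4=0$. Hence $Q$ is a coset of an $m$-dimensional $\F_2$-subspace $U$, and $D_aD_bf$ is constant for all $a,b\in U$.

We claim that $U$ is an element of the spread. For $m\ge5$ this follows from Theorem \ref{thm:second}.

Let $m=4$, so that $\deg f=4$, and suppose that $U$ is not in the spread. The spread partitions the $15$ nonzero vectors of $U$. If one element meets $U$ in dimension $3$, then eight others meet it in dimension $1$. So in any case at least five elements meet $U$ in dimension $1$ or $2$. The form $T$ of Lemma \ref{lem:T} vanishes on at most three elements of the spread. Hence there is $a\in U$ with $T(a)\ne0$ and $\dim(U\cap Fa)\le2$. The additive map $b\mapsto\det(a,b)T(a)$ then takes at least four values on $U$. On the other hand, let $b\in U\setminus Fa$. In the basis $(a,b)$, formula (\ref{eq:two}) with $z_0=z_1=x$ gives $\tau(xx)=\tau(xx)^8$. So $\det(a,b)T(a)=\tau(xx)\in\F_2$, a contradiction. This proves the claim.

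Finally, $f$ is linear on $U$. So for $a,b\in U$ the constant $D_aD_bf$ equals $D_aD_bf(0)=0$.
\end{proof}

\begin{corollary}\label{cor:count}
Exactly $\varphi(m)$ equivalence classes of Niho bent functions lie in $\cM^\#$, and the functions $f_r$ represent them. If $f$ and $f'$ are equivalent Niho bent functions and $\cO_f$ is a translation oval, then $\cO_f$ and $\cO_{f'}$ are projectively equivalent.
\end{corollary}

\begin{proof}
The $f_r$ have distinct degrees, which gives the first statement. In the second, $f'\in\cM^\#$, so $\cO_{f'}$ is a translation oval too. Both ovals are then projectively equivalent to $\cO_r$ with $r=\deg f-1$.
\end{proof}

\begin{remark}
The second statement is not a formality, because an equivalence need not preserve the spread. For $r\le m-2$ and $c\ne0$ the map
$$(x,y)\mapsto\big(x+c^2y^{2^r}+cy^{1/2},\,y\big)$$
preserves $f_r$. It sends $\{0\}\times F$ to a subspace that is not in the spread.
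\end{remark}

\subsection{Niho bent functions associated with a given hyperoval}

Put $\cH_r=\cO_r\cup\{(0:0:1)\}$. This is the hyperconic for $r=1$ and $r=m-1$, and an irregular translation hyperoval otherwise. We use the following facts about stabilizers \cite{OP}; see also \cite[Section 4]{Ab2021}. For $m\ge3$ the stabilizer of the hyperconic has two orbits, the conic and its nucleus. The stabilizer of an irregular $\cH_r$ fixes $(1:0:0)$ and $(0:0:1)$ and is transitive on the other $q$ points.

\begin{corollary}\label{cor:hyper}
Let $m\ge3$ and let $\cH$ be any hyperoval of $PG(2,q)$.
\begin{enumerate}
\item If $\cH$ is the hyperconic, it has exactly two classes of Niho bent functions, and both lie in $\cM^\#$.
\item If $\cH$ is an irregular translation hyperoval, it has exactly three classes, and exactly two of them lie in $\cM^\#$.
\item Otherwise none of its classes lies in $\cM^\#$.
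\end{enumerate}
No function in a class outside $\cM^\#$ is Hadamard equivalent to a function in $\cM$.
\end{corollary}

\begin{proof}
Part 3 and the last sentence follow from Theorem \ref{thm:main}. Exchanging the first and third coordinates maps $\cH_r\setminus\{(1:0:0)\}$ to $\cO_{m-r}$. So the points $(0:0:1)$ and $(1:0:0)$ of $\cH_r$ give the classes of $f_r$ and $f_{m-r}$. These are distinct, since $r\ne m-r$. This proves part 1.

Let $\cH_r$ be irregular and let $P$ be one of its other $q$ points. Suppose that $\cH_r\setminus\{P\}$ is a translation oval. Then the stabilizer of $\cH_r$ has a subgroup that fixes $P$ and one more point of $\cH_r$ and is transitive on the remaining $q$ points. These $q$ points include $(1:0:0)$ or $(0:0:1)$, which is impossible. So $P$ gives a third class, and it lies outside $\cM^\#$.
\end{proof}

The numbers two and three are those found in \cite{Ab2021}. Part 3 applies to all classes of the Segre, Glynn, Payne, Cherowitzo, Subiaco, Adelaide, Lunelli--Sce and O'Keefe--Penttila hyperovals, apart from the small members of these families that are translation hyperovals.

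\subsection{The linearity index of the remaining classes}

\begin{theorem}\label{thm:index}
Let $m\ge5$, and let $f$ be a Niho bent function whose oval is not a translation oval. Suppose that $U$ is an $\cM$-subspace of $f$ of dimension at least $2$, and let $0\ne a\in U$. Then $U\subseteq\F_{2^e}\,a$ for some divisor $e$ of $m$ with $1<e<m$. Moreover, the o-polynomial of $f$ in any basis $(a,b)$ has algebraic degree $2$ or $3$.

Consequently $\ind(f)$ is at most the largest proper divisor of $m$. It equals $1$ if $m$ is prime, or if all o-polynomials of $f$ have algebraic degree at least $4$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:cubic} and Theorem \ref{thm:main} we have $\deg f\ge4$. So Theorem \ref{thm:second} gives $U=U_0a$ with $1\in U_0\subseteq F$. Work in a basis $(a,b)$, and let $\kappa$ be the algebraic degree of $h$. It is the largest $|A|$ among the blocks $x_Ay_B$ of $f$. We have $\kappa\ge2$, because $h$ is not additive. For $\rho\in U_0$,
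\begin{equation}\label{eq:eps}
D_aD_{\rho a}(x_Ay_B)=\sum_{C\subseteq A,\ |C|\ge2}\varepsilon_C\,x_{A\setminus C}\,y_B,
\qquad \varepsilon_C=1+\rho_C+(1+\rho)_C .
\end{equation}
In particular $\varepsilon_{\{j,l\}}=\rho_j+\rho_l$. For the first assertion it suffices to find $j\ne l$ in $\Z_m$ with $\varepsilon_{\{j,l\}}=0$ for all $\rho\in U_0$, since then $U_0\subseteq\F_{2^e}$ with $e=\gcd(l-j,m)$.

A block $x_Ay_B$ has length $|A|+|B|-1$. So if $B$ and the start are given, the block is determined by $|A|$, and a smaller value of $|A|$ gives a subset of $A$.

\smallskip
\emph{The case $\kappa\ge3$.} Let $x_Ay_B$ be a block of $f$ with $|A|=\kappa$, starting at $i$, and let $C\subseteq A\setminus\{i\}$. The monomial $x_{A\setminus C}y_B$ contains $x_iy_i$, so only blocks starting at $i$ contribute to its coefficient in $D_aD_{\rho a}f$. If $|C|=2$, the only such block is $x_Ay_B$ itself. Hence $\varepsilon_C=0$ for every pair $C\subseteq A\setminus\{i\}$, as required.

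Suppose that $\kappa\ge4$, and take $|C|=3$. The only other block that can contribute is $x_{A'}y_B$ with $A'\subset A$ and $|A'|=\kappa-1$. Its contribution is a multiple of $\varepsilon_{C'}$ for a pair $C'\subset C$, so it is zero. Hence $\varepsilon_C=0$. But the three elements $\rho_j$, $j\in C$, have a common value $\rho'$. So $\varepsilon_C=\rho'+\rho'^2$, which is nonzero for $\rho\in U_0\setminus\F_2$. This contradiction shows that $\kappa\le3$.

\smallskip
\emph{The case $\kappa=2$.} We look for a block $x_Ay_B$ of $f$ with $|A|=2$ such that $f$ has no other block $x_{A'}y_B$ with $|A'|=2$. By (\ref{eq:eps}), the coefficient of $y_B$ then gives $\varepsilon_A=0$.

Suppose that some block $x_Ay_B$ of $f$ with $|A|=2$ has a gap of length $g\ge2$. Then $\Z_m\setminus B$ has $g+1$ elements. A second block $x_{A'}y_B$ with $|A'|=2$ would have a different gap of length $g$ inside this set, so the two gaps would differ by a shift of one position. One of the blocks would then start inside the gap of the other. This is impossible, because both start in $B$.

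Otherwise all these gaps have length $1$, which means that
$$h(t)=\sum_{j=2}^{m-1}d_j\,t_1t_j+(\text{additive terms}).$$
Choose $j$ with $d_j\ne0$. The corresponding block is $x_1x_jy_B$ with $B=\Z_m\setminus\{0,j\}$. The only possible second block has gap $\{j\}$ and starts at $j+1\in B$, so it exists only for $j\le m-2$. It is $x_{j+1}x_0y_B$, and its coefficient in $f$ is $d_{m-j}^{2^j}$.

Apply Lemma \ref{lem:glynn} with $J=\{0,j\}$ and $E=\{0,1,j,j+1\}$; here $E\ne\Z_m$ since $m\ge5$. In $h\cdot h^{2^j}$ a monomial of degree $4$ can arise only as a product $t_1t_k\cdot t_{j+1}t_{j+k'}$ with four distinct indices, where $2\le k,k'\le m-1$. This product is $t_E$ only for $k=j$ and $k'=m-j$. Hence $d_jd_{m-j}^{2^j}=0$, and the second block does not occur in $f$.
\end{proof}

\begin{corollary}
Let $m\ge5$ be prime. A Niho bent function in $2m$ variables has linearity index $m$ if its oval is a translation oval, and linearity index $1$ otherwise.
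\end{corollary}

Bent functions of index $1$ are called $\ell$-optimal \cite{Survey}. Thus, for prime $m\ge5$, every point of every non-translation hyperoval gives an $\ell$-optimal function.

\section{Conclusion}

For an arbitrary hyperoval we determined which of its classes of Niho bent functions are of Maiorana--McFarland type. There are $\varphi(m)$ such classes in all, and they come from the translation ovals. For $m\ge5$ the linearity index of every other class is at most $m/2$, and it is $1$ when $m$ is prime.

We do not know whether an index strictly between $1$ and $m$ can occur for composite $m\ge 6$. By Theorem \ref{thm:index} this would require an o-polynomial of algebraic degree $2$ or $3$.

\end{document}
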